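\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sus}{{\rm ss}}
\newcommand{\ab}{{\rm ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Isomorphisms of prosupersolvable Galois groups]{Isomorphisms of prosupersolvable Galois groups of number fields}
\author{Claude}
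\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Neukirch--Uchida theorem, every isomorphism between absolute Galois groups of number fields comes from an isomorphism of fields. We describe all isomorphisms between the maximal prosupersolvable quotients of these groups, which solves a problem proposed by Karshon and Shusterman. The quotient $G_K^\sus$ determines the number field $K$, but it always has continuum many outer automorphisms that do not come from fields. We compute $\Out(G_K^\sus)$ explicitly. The main step is to show that $K$ is already determined by the Galois group of the compositum of its metacyclic extensions.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}


Let $\Omega/K$ and $\Omega'/K'$ be Galois extensions, possibly infinite, of number fields $K$ and $K'$. An isomorphism of profinite groups $\alpha\colon \Gal(\Omega/K)\to\Gal(\Omega'/K')$ is called {\it geometric} if there is a field isomorphism $\tau\colon\Omega\to\Omega'$ such that $\alpha(g)=\tau g\tau^{-1}$ for all $g$. In this case we say that $\tau$ {\it induces} $\alpha$, and necessarily $\tau(K)=K'$.

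The theorem of Neukirch and Uchida \cite{Neu,U1} states that all isomorphisms between absolute Galois groups of number fields are geometric. In particular, the group $G_K$ determines $K$. It is natural to ask which canonical quotients of $G_K$ retain these two properties. Both hold for the maximal prosolvable quotient \cite{U2}. Sa\"{\i}di and Tamagawa \cite{ST} proved that $K$ is determined by the maximal $3$-step solvable quotient (see also \cite{Mao}). In the opposite direction, $K$ is not determined by the abelianization $G_K^\ab$ \cite{Ona,AS}, by the maximal $2$-step nilpotent quotient \cite{KP}, or even by the maximal pronilpotent quotient (see \cite[Section 1]{KS}).

Recently Karshon and Shusterman \cite{KS} established both properties for the maximal pro-$\ell$ extensions of $K(\mu_\infty)$ and of $K^\ab$. They deduced that $K$ is determined by the maximal pronilpotent-by-abelian quotient of $G_K$. The maximal prosupersolvable quotient $G_K^\sus=\Gal(K^\sus/K)$ lies strictly between this quotient and the pronilpotent one, and in \cite[Section 1]{KS} they proposed the problem of finding the Neukirch--Uchida theorem for $G_K^\sus$.

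The purpose of this paper is to solve that problem. It turns out that $G_K^\sus$ has one of the two properties but not the other. For a prime number $\ell$, take the maximal abelian extension of $K$ of exponent dividing $\ell-1$, and let $K^{[\ell]}$ be its maximal pro-$\ell$ extension. The field $K^\sus$ is the compositum of the fields $K^{[\ell]}$ (see Lemma \ref{lem:ss}).

\begin{thm}\label{main}
Let $K$ and $K'$ be number fields.
\begin{enumerate}
\item[(a)] Let $\alpha\colon G_K^\sus\to G_{K'}^\sus$ be an isomorphism. For every prime number $\ell$, it descends to an isomorphism $\Gal(K^{[\ell]}/K)\to\Gal(K'^{[\ell]}/K')$, which is induced by a unique field isomorphism $\tau_\ell\colon K^{[\ell]}\to K'^{[\ell]}$. All $\tau_\ell$ restrict to the same isomorphism $K\to K'$.
\item[(b)] Conversely, every family of isomorphisms $\tau_\ell\colon K^{[\ell]}\to K'^{[\ell]}$ extending one isomorphism $K\to K'$ arises in this way from exactly one $\alpha$.
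\end{enumerate}
\end{thm}

Note that the maps $\tau_\ell$ need not agree on the intersections of their domains. For instance, $G_\Q^\sus$ has an automorphism for which $\tau_3$ is complex conjugation and all other $\tau_\ell$ are the identity. It is not geometric, because $\sqrt{-1}$ lies in both $\Q^{[2]}$ and $\Q^{[3]}$.

Theorem \ref{main} measures this failure exactly. An automorphism of a profinite group is called {\it normal} if it preserves every closed normal subgroup, and {\it pointwise inner} if it preserves every conjugacy class.

\begin{cor}\label{cor:out}
Let $K$ and $K'$ be number fields.
\begin{enumerate}
\item[(a)] $G_K^\sus\cong G_{K'}^\sus$ if and only if $K\cong K'$.
\item[(b)] There is an isomorphism
$$\Out(G_K^\sus)\;\cong\;\Big(\prod_{\ell} G_K^\ab/(\ell-1)G_K^\ab\Big)\rtimes \Aut(K).$$
The first factor consists of the classes of normal automorphisms, and the second one of the classes of geometric automorphisms.
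\item[(c)] Every pointwise inner automorphism of $G_K^\sus$ is inner.
\end{enumerate}
\end{cor}

Thus $\Out(G_K^\sus)$ has the cardinality of the continuum, while only finitely many of its elements are geometric.

Part (a) of the corollary holds for a much smaller quotient of $G_K$. Call a finite Galois extension {\it metacyclic} if its Galois group has a cyclic normal subgroup with cyclic quotient. The next result is the main ingredient of Theorem \ref{main}.

\begin{thm}\label{thm:mc}
Suppose that the Galois extensions $\Omega/K$ and $\Omega'/K'$ contain all metacyclic extensions of $K$ and $K'$, respectively. Then for every isomorphism $\alpha\colon\Gal(\Omega/K)\to\Gal(\Omega'/K')$ there is a unique field isomorphism $\sigma\colon K\to K'$ that induces the same map $G_K^\ab\to G_{K'}^\ab$ as $\alpha$.
\end{thm}

By \cite{Ona,AS}, the word `metacyclic' cannot be replaced by `cyclic' here. Metacyclic groups are both supersolvable and metabelian, so Theorem \ref{thm:mc} also covers the maximal metabelian quotient, which is the subject of Question 1 in \cite{ST}. We claim no priority for this special case. A metabelian reconstruction theorem appears, in connection with $L$-series, in the preprint \cite{Mono}, and \cite{KS} mentions work in progress of Pop and Topaz on variants of the Neukirch--Uchida theorem.

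Let us describe the proofs and the origin of the ideas involved. As in Neukirch's work, the first task is to recover the primes of $K$. This is usually done by restricting Brauer classes to extensions of $K$, but under the assumptions of Theorem \ref{thm:mc} we have little control over the Brauer groups of such extensions. Instead we observe that the extensions whose Galois group embeds into the affine group of $\Z/\ell^2$ already detect the vanishing of certain cup products. In Section \ref{sec:special} we recover primes from this orthogonality relation alone. The argument is in the spirit of the theory of commuting pairs \cite{BT}, although it uses only class field theory. The primes found for different $\ell$ are matched through their splitting in quadratic extensions.

In Section \ref{sec:local} we pass from a bijection between primes to an isomorphism of fields. Results of this kind were proved in \cite{CdS,Smi} for maps of character groups that preserve $L$-series. We need a version where only the vanishing of characters at primes is preserved. Theorem \ref{thm:mc} is proved in Section \ref{sec:mc}. In Section \ref{sec:closed} we combine it with Neukirch's method of Brauer groups, in a setting close to that of \cite{KS}, and obtain a general statement about $\ell$-closed subextensions (Theorem \ref{thm:closed}). Theorem \ref{main} and its corollary are deduced in the last section. The Neukirch--Uchida theorem itself is not used.


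\section{Preliminaries}\label{sec:prelim}


\noindent{\bf Notation.} All number fields lie in a fixed algebraic closure $\overline\Q$, and all homomorphisms and cochains on profinite groups are continuous. The letters $\ell$, $p$, $r$ denote prime numbers. A {\it prime} of a number field $K$ is a finite place. `Almost all' means `all but finitely many'. For a place $v$ we fix a decomposition group $D_v\le G_K$, and write $x_v\in H^i(K_v,W)$ for the localization of a class $x\in H^i(K,W)$.

For a character $\rho\colon G_K\to(\Z/\ell^k)^\times$, we denote by $\Z/\ell^k(\rho)$ the group $\Z/\ell^k$ with $G_K$ acting through $\rho$, and by $\bar\rho$ the reduction of $\rho$ modulo $\ell$. The cyclotomic character modulo $\ell^2$ is denoted by $\omega$. Thus $\mu_{\ell^2}\cong\Z/\ell^2(\omega)$ and $\mu_\ell\cong\F_\ell(\bar\omega)$. We set
$$\cX(K)=\Hom(G_K,\Q/\Z),\qquad \cU_v=\{\chi\in\cX(K)\mid \chi_v=0\}.$$
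When $\ell$ is fixed, the $\ell$-torsion subgroups of these groups are written as
$$X(K)=H^1(K,\F_\ell),\qquad U_v=\{a\in X(K)\mid a_v=0\}.$$

An embedding of number fields $\tau\colon L\to N$ gives a map $\tau_*\colon\cX(L)\to\cX(N)$ with finite kernel. It is defined by $(\tau_*\chi)(g)=\chi(\tilde\tau^{-1}g\tilde\tau)$, where $\tilde\tau$ is any extension of $\tau$ to $\overline\Q$. We have $(\tau'\tau)_*=\tau'_*\tau_*$, and for an inclusion this map is the restriction $\res$. For an isomorphism of groups $\alpha$ we write $\alpha_*\chi=\chi\circ\alpha^{-1}$.

\medskip
\noindent{\bf Local and global cohomology.} We use the Chebotarev density theorem and the following standard facts from \cite[Chapters VII--IX]{NSW}. The first one is a case of the Grunwald--Wang theorem.

\begin{lem}\label{GW}
If $n$ is odd or $n=2$, then for every finite set of places $S$ the map $H^1(K,\Z/n)\to\bigoplus_{v\in S}H^1(K_v,\Z/n)$ is surjective.
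\end{lem}

\begin{rem}\label{rem:indep}
It follows that each $U_v$ has finite codimension in $X(K)$, that $U_v\ne X(K)$ for every prime $v$, and that $U_v+U_w=X(K)$ for distinct places $v,w$. Hence $U_v\subseteq U_w\neq X(K)$ implies $v=w$, and a non-zero linear functional on $X(K)$ vanishes on at most one $U_v$. It also follows that a subspace of finite codimension is contained in $U_v$ for only finitely many primes $v$.
\end{rem}

\begin{lem}\label{H2}
Let $W=\F_\ell(\lambda)$ for a character $\lambda\colon G_K\to\F_\ell^\times$.
\begin{enumerate}
\item[(a)] Localization embeds $H^2(K,W)$ into $\bigoplus_v H^2(K_v,W)$, where $v$ runs over all places.
\item[(b)] For a prime $v$, we have $H^2(K_v,W)\ne0$ if and only if $\lambda=\bar\omega$ on $D_v$. In this case the cup product $H^1(K_v,\F_\ell)\times H^1(K_v,W)\to H^2(K_v,W)\cong\F_\ell$ is a perfect pairing.
\item[(c)] If $\lambda$ is unramified at a prime $v$, then the cup product of two unramified classes at $v$ is zero.
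\end{enumerate}
\end{lem}

\begin{proof}
The module $W$ becomes isomorphic to $\mu_\ell$ over an extension of degree prime to $\ell$. Restriction to this extension is injective, so (a) follows from the Hasse principle for Brauer groups. Part (b) is local Tate duality, and (c) holds because $H^2(\widehat\Z,W)=0$.
\end{proof}

If $\ell$ is odd, the groups $H^1$ and $H^2$ of an $\ell$-primary module vanish at the infinite places, and we ignore these places. We need the Poitou--Tate theorem in the following form.

\begin{lem}\label{PT}
Let $\ell$ be odd, let $W$ be a finite $\ell$-primary $G_K$-module, and let $W^D=\Hom(W,\overline\Q^{\times})$. Let $S$ be a finite set of primes containing those above $\ell$ and those at which $W$ is ramified. Denote by $G_S$ the Galois group of the maximal extension of $K$ unramified at all primes outside $S$. Then the groups $H^1(G_S,W)$ and $H^1(G_S,W^D)$ are finite, and their images in $\bigoplus_{v\in S}H^1(K_v,W)$ and $\bigoplus_{v\in S}H^1(K_v,W^D)$ are exact annihilators of each other under the sum of the local duality pairings.
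\end{lem}

\noindent{\bf Supersolvable extensions.} For a field $E\subseteq\overline\Q$, let $E(\ell)$ be its maximal pro-$\ell$ extension. A field is {\it $\ell$-closed} if it has no Galois extension of degree $\ell$. Every field of the form $E(\ell)$ is $\ell$-closed. In particular, so is $K^{[\ell]}$.

\begin{lem}\label{lem:ss}
Every finite Galois extension of $K$ inside $K^{[\ell]}$ is supersolvable. Every finite supersolvable extension $M/K$ is a compositum of Galois extensions $M_\ell\subseteq K^{[\ell]}$ of $K$.
\end{lem}

\begin{proof}
A finite group $Q$ is supersolvable if and only if, for every $\ell$, the group $Q/O_{\ell',\ell}(Q)$ is abelian of exponent dividing $\ell-1$ (see \cite[Chapter IV, Section 3]{DH}). Since the subgroups $O_{\ell'}(Q)$ have trivial intersection, we can take for $M_\ell$ the fixed field of $O_{\ell'}(\Gal(M/K))$.

For the first claim, suppose that $Q$ has a normal $\ell$-subgroup with abelian quotient of exponent dividing $\ell-1$. Then all irreducible $\F_\ell Q$-modules are one-dimensional. Hence all chief factors of $Q$ are cyclic.
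\end{proof}


\section{Special functionals on character groups}\label{sec:special}


Throughout this section $\ell$ is odd and $\mu_\ell\not\subset K$. For a character $\psi\colon G_K\to(\Z/\ell^2)^\times$, let $Y_\psi$ denote the image of the reduction map
$$H^1(K,\Z/\ell^2(\psi))\longrightarrow H^1(K,\F_\ell(\bar\psi)).$$

\begin{defn}
A non-zero linear functional $f\colon X(K)\to\F_\ell$ is {\it $\psi$-special} if there is a non-zero linear functional $h\colon Y_\psi\to\F_\ell$ such that, for all $a\in X(K)$ and $\xi\in Y_\psi$,
\begin{equation}\label{eq:special}
a\cup\xi=0\quad\Longrightarrow\quad f(a)h(\xi)=0.
\end{equation}
\end{defn}

Call a prime $v$ of $K$ {\it $\ell$-regular} if $v\nmid\ell$ and $\mu_\ell\not\subset K_v$. Every prime is $\ell$-regular for almost all $\ell$. If $v$ is $\ell$-regular, then $K_v^\times/K_v^{\times\ell}$ has order $\ell$, so $U_v$ is a hyperplane in $X(K)$. The aim of this section is to show that special functionals detect primes.

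\begin{prop}\label{prop:special}
Suppose that $\bar\psi\ne\bar\omega$.
\begin{enumerate}
\item[(a)] If $f$ is $\psi$-special, then there is a prime $v$ such that $f(U_v)=0$ and $\bar\psi=\bar\omega$ on $D_v$.
\item[(b)] If $v$ is $\ell$-regular and $\psi=\omega$ on $D_v$, then any functional with kernel $U_v$ is $\psi$-special.
\end{enumerate}
\end{prop}

We start with an approximation lemma. Statements of this type are classical in the theory of embedding problems (cf.\ \cite[Chapter IX]{NSW}).

\begin{lem}\label{lem:approx}
Let $W=\Z/\ell^k(\rho)$, where $k\in\{1,2\}$, and let $M/K$ be a finite Galois extension. Assume that the character $\lambda=\bar\omega\bar\rho^{-1}$ is non-trivial and that $\F_\ell(\lambda)$ is not $G_K$-isomorphic to a chief factor of $\Gal(M/K)$. Let $S$ be a finite set of primes containing those above $\ell$ and those at which $\rho$ ramifies.

Then for any classes $x^{(v)}\in H^1(K_v,W)$, $v\in S$, there is $x\in H^1(K,W)$ such that $x_v=x^{(v)}$ for all $v\in S$, and every prime outside $S$ at which $x$ ramifies splits completely in $M$.
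\end{lem}

\begin{proof}
The group $G_K$ acts on $W^D$ through an abelian quotient, and all composition factors of $W^D$ are isomorphic to $\F_\ell(\lambda)$. Let $N$ be the compositum of $M$ with the field cut out by this action, and let $Q=\Gal(N/K)$. The subgroup $\Gal(N/M)$ is central in $Q$, so $\F_\ell(\lambda)$ is not a chief factor of $Q$. Since the order of $\lambda$ is prime to $\ell$, we get
$$H^1(Q,\F_\ell(\lambda))=\Hom_Q(\ker\lambda,\F_\ell(\lambda))=0.$$
Hence $H^1(Q,W^D)=0$.

Consequently, every non-zero $y\in H^1(G_S,W^D)$ restricts to a non-zero homomorphism $G_N\to W^D$. By the Chebotarev theorem there is a prime $w\notin S$ that splits completely in $N$ and satisfies $y_w\ne0$. Choose one such prime for each $y$, and let $T$ be the resulting finite set.

A class in $H^1(G_{S\cup T},W^D)$ that vanishes at all primes of $T$ is unramified there. It therefore lies in $H^1(G_S,W^D)$, and is zero by the choice of $T$. By Lemma \ref{PT}, applied to $S\cup T$, no non-zero element of $\bigoplus_{v\in S}H^1(K_v,W^D)$ annihilates the image of $H^1(G_{S\cup T},W)$. Thus $H^1(G_{S\cup T},W)$ maps onto $\bigoplus_{v\in S}H^1(K_v,W)$.
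\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:special}]
As $\bar\psi\ne\bar\omega$ and $\bar\omega\neq1$, Lemma \ref{lem:approx} is applicable in the following two situations:
\begin{itemize}
\item[(I)] $W=\Z/\ell^2(\psi)$, and $M/K$ is abelian;
\item[(II)] $W=\F_\ell$, and every non-central chief factor of $\Gal(M/K)$ is isomorphic to $\F_\ell(\bar\psi)$.
\end{itemize}

(a) Let $h$ be as in \eqref{eq:special}. Choose $a\in X(K)$ and $\xi\in Y_\psi$ with $f(a)\neq 0$ and $h(\xi)\ne0$. Let $S$ be a finite set of primes containing those above $\ell$ and those at which $\psi$, $a$ or $\xi$ ramifies.

We first show that $f(b)=0$ whenever $b_v=0$ for all $v\in S$. Let $R$ be the set of primes at which $b$ ramifies, so that $R\cap S=\emptyset$. Apply (I) to the set $S\cup R$ and to the field cut out by $a$ and $b$. As local data take the localizations of a lift of $\xi$ on $S$, and zero on $R$. After reduction modulo $\ell$ we obtain $\eta\in Y_\psi$ such that
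\begin{itemize}
\item $\eta_v=\xi_v$ for $v\in S$, and $\eta_v=0$ for $v\in R$;
\item $a_v=b_v=0$ for every $v\notin S$ at which $\eta$ ramifies.
\end{itemize}
Consider the products $a\cup(\eta-\xi)$ and $b\cup\eta$. In each of them, at every prime, either one factor is zero, or both factors and $\psi$ are unramified. So both products vanish by Lemma \ref{H2}. Now \eqref{eq:special} gives first $h(\eta)=h(\xi)\ne0$, and then $f(b)=0$.

It follows that $f(b)=\sum_{v\in S}f_v(b_v)$ for all $b\in X(K)$, where $f_v$ is a functional on $H^1(K_v,\F_\ell)$. Choose $v\in S$ and $x\in H^1(K_v,\F_\ell)$ with $f_v(x)\ne0$. We claim that, for every $\eta\in Y_\psi$,
\begin{equation}\label{eq:claim}
x\cup\eta_v=0\quad\Longrightarrow\quad h(\eta)=0.
\end{equation}
Indeed, a cocycle representing $\eta$ defines, together with $\bar\psi$, a homomorphism $G_K\to\F_\ell\rtimes\F_\ell^\times$. Let $M$ be the fixed field of its kernel, and let $S_1$ be the union of $S$ with the set of primes ramified in $M$. By (II) there is $b\in X(K)$ such that $b_v=x$, $b_w=0$ for all $w\in S_1\setminus\{v\}$, and every prime outside $S_1$ at which $b$ ramifies splits completely in $M$. The class $\eta$ vanishes at the latter primes. So if $x\cup\eta_v=0$, then $b\cup\eta=0$ by Lemma \ref{H2}. Since $f(b)=f_v(x)\ne0$, this proves \eqref{eq:claim}.

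Applying \eqref{eq:claim} to $\xi$, we see that $x\cup\xi_v\neq0$. Hence $\bar\psi=\bar\omega$ on $D_v$ by Lemma \ref{H2}(b). Suppose that $f_w\ne0$ for some other $w\in S$. By (I) there is $\eta\in Y_\psi$ with $\eta_v=0$ and $\eta_w=\xi_w$. Then \eqref{eq:claim} and its analogue for $w$ give $h(\eta)=0$ and $h(\xi-\eta)=0$, contrary to $h(\xi)\ne0$. Thus $f(b)=f_v(b_v)$ for all $b$, and $f(U_v)=0$.

(b) Over $K_v$ the module $\Z/\ell^2(\psi)$ is isomorphic to $\mu_{\ell^2}$. So the local reduction map is the surjection $K_v^\times/K_v^{\times\ell^2}\to K_v^\times/K_v^{\times\ell}\cong\F_\ell$. By (I) with $M=K$, localization at $v$ is a non-zero functional $h$ on $Y_\psi$. The cup product at $v$ is a perfect pairing of one-dimensional spaces, which gives \eqref{eq:special}.
\end{proof}

The next observation allows us to recognize special functionals in small quotients of $G_K$. For $a\in X(K)$, let $\psi_a$ be the character $g\mapsto(1+\ell a(g))\psi(g)$. It has the same reduction as $\psi$.

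\begin{lem}\label{lem:lift}
Let $a\in X(K)$ and $\xi\in Y_\psi$. Then $a\cup\xi=0$ if and only if $\xi\in Y_{\psi_a}$.
\end{lem}

\begin{proof}
Let $z$ be a cocycle with values in $\Z/\ell^2(\psi)$ whose reduction represents $\xi$. As a cochain with values in $\Z/\ell^2(\psi_a)$, it has the coboundary
$$(g_1,g_2)\longmapsto z(g_1)+\psi_a(g_1)z(g_2)-z(g_1g_2)=\ell\, a(g_1)\,\psi(g_1)z(g_2).$$
So the connecting map of the sequence $0\to\F_\ell(\bar\psi)\to\Z/\ell^2(\psi_a)\to\F_\ell(\bar\psi)\to0$ sends $\xi$ to $a\cup\xi$. The kernel of this map is $Y_{\psi_a}$.
\end{proof}


\section{Local isomorphisms of character groups}\label{sec:local}


In this section $\ell$ is an arbitrary prime number, and $L,L'$ are number fields. The results below will be used twice: for the base fields in Section \ref{sec:mc}, and for their finite extensions in Section \ref{sec:closed}.

\begin{defn}\label{def:local}
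A linear isomorphism $\theta\colon X(L)\to X(L')$ is {\it local} if there is a finite Galois extension $N/\Q$ containing $L$ and $L'$ with the following property. For almost all $p$ that split completely in $N$, the map $\theta$ carries the set of subspaces $\{U_v : v\mid p\}$ of $X(L)$ onto the set of subspaces $\{U_{v'} : v'\mid p\}$ of $X(L')$.
\end{defn}

Suppose that $p$ splits completely in $N$, and let $\fp$ be a prime of $N$ above $p$. Then $\tau\mapsto\tau^{-1}(\fp)$ is a bijection between the embeddings $L\to N$ and the primes of $L$ above $p$. All the completions involved are equal to $\Q_p$. Hence $\tau_*a$ vanishes at $\fp$ if and only if $a$ vanishes at $\tau^{-1}(\fp)$.

\begin{lem}\label{lem:rank}
Let $\tau,\tau'$ be embeddings of $L$ into a number field $N$, and let $c,c'\in\F_\ell^\times$. If the map $c\tau_*-c'\tau'_*\colon X(L)\to X(N)$ has finite rank, then $\tau=\tau'$.
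\end{lem}

\begin{proof}
We can assume that $N/\Q$ is Galois. Suppose that $\tau\ne\tau'$. Take primes $\fp_1,\dots,\fp_k$ of $N$ above distinct prime numbers that split completely in $N$. The $2k$ primes $\tau^{-1}(\fp_i)$, $\tau'^{-1}(\fp_i)$ are distinct. By Lemma \ref{GW}, there is $a_i\in X(L)$ that is non-zero at $\tau^{-1}(\fp_i)$ and vanishes at the other $2k-1$ primes. The image of $a_i$ is non-zero at $\fp_j$ exactly when $j=i$. Hence the rank is at least $k$, and $k$ is arbitrary.
\end{proof}

\begin{prop}\label{prop:local}
Let $\theta\colon X(L)\to X(L')$ be a local isomorphism.
\begin{enumerate}
\item[(a)] There are a field isomorphism $\tau\colon L\to L'$ and $c\in\F_\ell^\times$ such that $\theta-c\tau_*$ has finite rank.
\item[(b)] For almost all pairs of primes $(v,v')$ with $\theta(U_v)=U_{v'}$, we have $v'=\tau(v)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $N$ be as in Definition \ref{def:local}. Counting the primes above a completely split $p$, we see that $[L:\Q]=[L':\Q]$. Put $t=\res\circ\,\theta\colon X(L)\to X(N)$. Consider the maps $d_{\tau,c}=t-c\tau_*$, where $\tau\colon L\to N$ is an embedding and $c\in\F_\ell^\times$. Let $m$ be the number of pairs $(\tau,c)$.

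Suppose that all these maps have infinite rank. Then there is a finite subspace $B\le X(L)$ such that $|d_{\tau,c}(B)|>m$ for all $(\tau,c)$. Let $M/N$ be the finite abelian extension cut out by $t(B)$ and all $\tau_*(B)$, and let $g\in\Gal(M/N)$. By the Chebotarev theorem, $g$ is the Frobenius element of a prime $\fp$ of $N$ that is unramified in $M$ and lies above a number $p$ as in Definition \ref{def:local}. Let $v'$ be the prime of $L'$ below $\fp$. Then $U_{v'}=\theta(U_v)$, where $v=\tau^{-1}(\fp)$ for some embedding $\tau$. For $b\in B$ we obtain
$$t(b)(g)=0\iff\theta(b)\in U_{v'}\iff b\in U_v\iff(\tau_*b)(g)=0.$$
Two functionals on $B$ with the same kernel are proportional. So $g$ is annihilated by $d_{\tau,c}(B)$ for some $c\in\F_\ell^\times$. We have covered $\Gal(M/N)$ by $m$ subgroups of index greater than $m$, which is impossible.

Thus some $d_{\tau,c}$ has finite rank. If $s\in\Gal(N/L')$, then $s_*t=t$, and so $d_{s\tau,c}=s_*d_{\tau,c}$ has finite rank as well. Lemma \ref{lem:rank} gives $s\tau=\tau$. Therefore $\tau(L)\subseteq L'$, and comparison of degrees yields $\tau(L)=L'$. Since $\res\colon X(L')\to X(N)$ has finite kernel, $\theta-c\tau_*$ has finite rank.

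(b) The subspace $Z=\theta(\ker(\theta-c\tau_*))$ has some finite codimension $k$ in $X(L')$. If $\theta(U_v)=U_{v'}$, then $Z\cap U_{v'}=Z\cap U_{\tau(v)}$. Suppose that $v'\ne\tau(v)$ for infinitely many such pairs. In each pair, $v$ and $v'$ determine one another. So we can choose pairs $(v_i,v_i')$, $0\le i\le k$, for which the $2k+2$ primes $v_i'$, $\tau(v_i)$ are distinct. Take $z_i\in X(L')$ that is non-zero at $v_i'$ and vanishes at the other $2k+1$ primes. Some non-trivial linear combination of $z_0,\dots,z_k$ lies in $Z$. It vanishes at all $\tau(v_i)$ but not at all $v_i'$, a contradiction.
\end{proof}


\section{Metacyclic extensions and decomposition groups}\label{sec:mc}


Let $\Omega/K$, $\Omega'/K'$ and $\alpha$ be as in Theorem \ref{thm:mc}. Cyclic extensions are metacyclic, so $\alpha$ gives an isomorphism $\alpha_*\colon\cX(K)\to\cX(K')$. We write $\omega'$ for the cyclotomic character of $K'$ modulo $\ell^2$. Call $\ell$ {\it good} if it is odd and unramified in $K$ and $K'$. For such $\ell$ the results of Section \ref{sec:special} apply to both fields.

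\begin{lem}\label{lem:step}
Let $\ell$ be good and let $v$ be an $\ell$-regular prime of $K$. Then there is a unique prime $v'$ of $K'$ with $U_{v'}\subseteq\alpha_*(U_v)$. Moreover,
$$\alpha_*(\cU_v[\ell-1])\subseteq\cU_{v'}[\ell-1],\qquad\mbox{and}\qquad \alpha_*\bar\omega=\bar\omega'\ \mbox{ on } D_{v'}.$$
\end{lem}

\begin{proof}
Let $k\in\{1,2\}$. A cocycle of $G_K$ with values in $\Z/\ell^k(\rho)$ defines, together with $\rho$, a homomorphism $G_K\to\Z/\ell^k\rtimes(\Z/\ell^k)^\times$. Its image is metacyclic, so the cocycle factors through $\Gal(\Omega/K)$. The same holds for $K'$. Hence $\alpha$ gives isomorphisms
$$H^1(K,\Z/\ell^k(\rho))\to H^1(K',\Z/\ell^k(\alpha_*\rho))$$
that commute with reduction. In particular, it maps $Y_\psi$ onto $Y_{\alpha_*\psi}$ for every $\psi$. By Lemma \ref{lem:lift}, it preserves the relation $a\cup\xi=0$ on $X(K)\times Y_\psi$ in both directions. Therefore it carries $\psi$-special functionals to $\alpha_*\psi$-special ones.

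Let $f$ be a functional with kernel $U_v$, and let $f'=f\circ\alpha_*^{-1}$. Denote by $\Lambda$ the group of characters $G_K\to\F_\ell^\times$ that are trivial on $D_v$. This is an infinite group, which we identify with $\cU_v[\ell-1]$. For $\lambda\in\Lambda$ put $\psi=\omega\tilde\lambda$, where $\tilde\lambda$ is the Teichm\"uller lift of $\lambda$. Then $\psi=\omega$ on $D_v$. Except for at most two values of $\lambda$, we have $\bar\psi\ne\bar\omega$ and $\alpha_*\bar\psi\ne\bar\omega'$. For all non-exceptional $\lambda$, Proposition \ref{prop:special}(b) shows that $f$ is $\psi$-special, and hence $f'$ is $\alpha_*\psi$-special. By Proposition \ref{prop:special}(a), there is a prime $v'$ such that $f'(U_{v'})=0$ and
\begin{equation}\label{eq:coset}
\alpha_*(\bar\omega\lambda)=\bar\omega'\ \mbox{ on } D_{v'}.
\end{equation}
The condition $f'(U_{v'})=0$ means that $U_{v'}\subseteq\alpha_*(U_v)$. By Remark \ref{rem:indep} it determines $v'$, so $v'$ does not depend on $\lambda$.

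The elements $\lambda\in\Lambda$ satisfying \eqref{eq:coset} form a coset of a subgroup, and this coset has finite complement in the infinite group $\Lambda$. Hence \eqref{eq:coset} holds for all $\lambda\in\Lambda$. This gives both remaining claims.
\end{proof}

\begin{prop}\label{prop:primes}
There is a bijection $\varphi$ from the primes of $K$ to the primes of $K'$ with the following properties.
\begin{enumerate}
\item[(a)] $\alpha_*(\cU_v)=\cU_{\varphi(v)}$ for every $v$.
\item[(b)] For every odd $p$, we have $v\mid p$ if and only if $\varphi(v)\mid p$.
\item[(c)] If $\ell$ is good and $v$ is $\ell$-regular, then $\alpha_*\bar\omega=\bar\omega'$ on $D_{\varphi(v)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $v$. For every good $\ell$ such that $v$ is $\ell$-regular, let $v'_\ell$ be the prime given by Lemma \ref{lem:step}. As $\ell-1$ is even, we have
\begin{equation}\label{eq:two}
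\alpha_*(\cU_v[2])\subseteq\cU_{v'_\ell}[2].
\end{equation}
The left-hand side has finite index in $\cX(K')[2]$ and does not depend on $\ell$. By Remark \ref{rem:indep}, the primes $v'_\ell$ range over a finite set. Therefore $v'_\ell$ is $\ell$-regular for all sufficiently large $\ell$.

For such $\ell$, the inclusion $U_{v'_\ell}\subseteq\alpha_*(U_v)$ is an equality of hyperplanes. So Lemma \ref{lem:step}, applied to $\alpha^{-1}$ and $v'_\ell$, returns the prime $v$. We conclude that
$$\alpha_*(\cU_v[\ell-1])=\cU_{v'_\ell}[\ell-1].$$
In particular, \eqref{eq:two} is an equality, and so $v'_\ell$ is the same for all large $\ell$. Denote this prime by $\varphi(v)$. Every positive integer divides $\ell-1$ for infinitely many $\ell$, which proves (a). The same construction for $\alpha^{-1}$ gives the inverse of $\varphi$.

By (a) and Remark \ref{rem:indep}, the inclusion \eqref{eq:two} forces $v'_\ell=\varphi(v)$ whenever $v'_\ell$ is defined. Thus (c) follows from Lemma \ref{lem:step}.

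Finally, let $p$ be odd. By Lemma \ref{GW} and local class field theory, the index of $\cU_v[p^k]$ in $\cX(K)[p^k]$ is equal to
$$|K_v^\times/K_v^{\times p^k}|=p^{k(1+d)}\,|\mu_{p^k}(K_v)|,$$
where $d=[K_v:\Q_p]$ if $v\mid p$, and $d=0$ otherwise. The last factor is bounded as $k\to\infty$. Hence (a) implies (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mc}]
By Proposition \ref{prop:primes}, the restriction of $\alpha_*$ to $H^1(K,\F_2)$ is a local isomorphism. Proposition \ref{prop:local} provides an isomorphism $\sigma\colon K\to K'$ such that $\varphi(v)=\sigma(v)$ for almost all $v$. We have to show that the automorphism $\beta=\sigma_*^{-1}\alpha_*$ of $\cX(K)$ is the identity.

The map $\beta$ preserves almost all subgroups $\cU_v$. By the Chebotarev theorem, $\chi$ and $\beta\chi$ have the same kernel for every $\chi\in\cX(K)$. So $\beta$ preserves every cyclic subgroup of $\cX(K)$.

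Let $\ell$ be good, and regard $\bar\omega$ as an element of $\cX(K)$ by embedding $\F_\ell^\times$ into $\Q/\Z$. By Proposition \ref{prop:primes}(c), the character $\beta\bar\omega-\bar\omega$ vanishes at almost all $\ell$-regular primes. Using the Chebotarev theorem again, we see that it vanishes on the complement of the proper subgroup $\ker\bar\omega$ of $G_K$. This complement generates $G_K$, so $\beta\bar\omega=\bar\omega$.

Now let $\chi\in\cX(K)$ have order $n$. Choose a good $\ell\equiv1\pmod n$ such that $\chi$ is unramified above $\ell$. The character $\bar\omega$ has order $\ell-1$ and is totally ramified at the primes above $\ell$. Let $\eta$ be a multiple of $\bar\omega$ of order $n$. Then $\beta\eta=\eta$ and $\langle\chi\rangle\cap\langle\eta\rangle=0$. Write $\beta(\chi+\eta)=u(\chi+\eta)$ with $u\in\Z$. Since $\beta\chi\in\langle\chi\rangle$, we obtain $u\eta=\eta$ and $\beta\chi=u\chi$. Thus $u\equiv1\pmod n$ and $\beta\chi=\chi$.

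The uniqueness of $\sigma$ follows from Lemma \ref{lem:rank}.
\end{proof}


\section{Isomorphisms of \texorpdfstring{$\ell$}{l}-closed extensions}\label{sec:closed}


Part (a) of Theorem \ref{main} is a special case of the following result.

\begin{thm}\label{thm:closed}
Let $\Omega/K$, $\Omega'/K'$, $\alpha$ and $\sigma$ be as in Theorem \ref{thm:mc}. Let $E/K$ be a Galois subextension of $\Omega/K$, and let $E'$ be the fixed field of $\alpha(\Gal(\Omega/E))$. Suppose that $E$ and $E'$ are $\ell$-closed for some $\ell$. Then the isomorphism $\Gal(E/K)\to\Gal(E'/K')$ defined by $\alpha$ is induced by a unique field isomorphism $\tau\colon E\to E'$. Moreover, $\tau$ extends $\sigma$.
\end{thm}

For a finite extension $L/K$ inside $E$, denote by $L'\subseteq E'$ the field that corresponds to $L$ under $\alpha$. Since $H^1(E,\F_\ell)=0$, the inflation map
$$H^i(\Gal(E/L),\F_\ell)\to H^i(L,\F_\ell)$$
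is bijective for $i=1$ and injective for $i=2$. The same holds for $L'$. In particular, $\alpha$ defines isomorphisms $\theta_L\colon X(L)\to X(L')$ that commute with restriction. By Theorem \ref{thm:mc}, we have $\theta_K=\sigma_*$.

\begin{lem}\label{lem:thetaL}
Every $\theta_L$ is a local isomorphism.
\end{lem}

\begin{proof}
Let $P(L)$ be the set of places $w$ with $H^2(L_w,\F_\ell)\ne0$. It consists of the primes with $\mu_\ell\subset L_w$ and, if $\ell=2$, the real places. For $\gamma\in H^2(\Gal(E/L),\F_\ell)$, let $S(\gamma)\subseteq P(L)$ be the finite set of places at which $\gamma$ is non-zero. Say that a subspace $B\le X(L)$ {\it kills} $\gamma$ if $\gamma$ restricts to zero on the intersection of the kernels of finitely many elements of $B$. This notion is group-theoretic, so it is respected by $\alpha$.

Let $B_0\le X(L)$ be a finite subspace, and let $M/L$ be the elementary abelian extension cut out by $B_0$. If $B_0\subseteq U_w$, then $w$ splits completely in $M$. Otherwise the local degree at $w$ is divisible by $\ell$, and restriction annihilates the $\ell$-torsion of the Brauer group of $L_w$. Apply the injectivity of inflation and Lemma \ref{H2}(a) to $M$. We see that a subspace $B$ kills $\gamma$ if and only if it is contained in none of the $U_w$, $w\in S(\gamma)$. In view of Remark \ref{rem:indep}, these $U_w$ are exactly the maximal subspaces that do not kill $\gamma$.

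For every $w\in P(L)$ the cup product on $H^1(L_w,\F_\ell)$ is non-zero. So by Lemma \ref{GW}, $w\in S(a\cup b)$ for some $a,b\in X(L)$. It follows that there is a bijection $w\mapsto w'$ from $P(L)$ to $P(L')$ such that $\theta_L(U_w)=U_{w'}$.

Let $N/\Q$ be a finite Galois extension containing $L$, $L'$ and $\mu_\ell$, and let $p$ split completely in $N$. Take a prime $w$ of $L$ above $p$. Then $w\in P(L)$. Let $v$ and $v'$ be the places of $K$ and $K'$ below $w$ and $w'$. As $L_w=K_v$, the preimage of $U_w$ in $X(K)$ is $U_v$. Hence the preimage of $U_{w'}$ in $X(K')$ is $\theta_K(U_v)=U_{\sigma(v)}$. This preimage contains $U_{v'}$, so $v'=\sigma(v)$ by Remark \ref{rem:indep}. Thus $w'$ lies above $p$. The same argument applies to $\alpha^{-1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Lemma \ref{lem:thetaL} and Proposition \ref{prop:local}, for every $L$ there are an isomorphism $\tau_L\colon L\to L'$ and $c_L\in\F_\ell^\times$ such that $\theta_L-c_L(\tau_L)_*$ has finite rank.

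Let $L\subseteq M$. Since $\theta_M\circ\res=\res\circ\,\theta_L$, Lemma \ref{lem:rank} applies to the embeddings $\tau_M|_L$ and $\tau_L$ of $L$ into $M'$, and shows that they coincide. Hence the maps $\tau_L$ combine into an isomorphism $\tau\colon E\to E'$. The same lemma gives $\tau_K=\sigma$.

Let $L/K$ be Galois and $g\in\Gal(E/K)$. Then $\theta_L\circ g_*=\alpha(g)_*\circ\theta_L$ on $X(L)$. So $(\tau_Lg)_*-(\alpha(g)\tau_L)_*$ has finite rank, and $\tau g=\alpha(g)\tau$ on $L$ by Lemma \ref{lem:rank}. Thus $\tau$ induces the given isomorphism of groups.

If $\tau'$ is another field isomorphism with this property, then $\tau'(L)=L'$ and $(\tau'|_L)_*=\theta_L$ for every $L$. Lemma \ref{lem:rank} gives $\tau'|_L=\tau_L$.
\end{proof}


\section{Supersolvable extensions and normal automorphisms}\label{sec:ss}


Throughout this section we use the notation
$$G=G_K^\sus,\qquad A=G_K^\ab,\qquad \Gamma_\ell=\Gal(K^{[\ell]}/K),\qquad \Pi=\prod_\ell\Gamma_\ell .$$
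By Lemma \ref{lem:ss}, we can regard $G$ as a closed subgroup of $\Pi$ that projects onto every factor. Commutator subgroups are understood to be closed. The next lemma explains where the non-geometric automorphisms come from.

\begin{lem}\label{lem:normal}
We have $[G,G]=\prod_\ell[\Gamma_\ell,\Gamma_\ell]$. Consequently, $G$ is normal in $\Pi$, and $\Pi/G\cong\prod_\ell A/(\ell-1)A$.
\end{lem}

\begin{proof}
Each $[\Gamma_\ell,\Gamma_\ell]$ is a pro-$\ell$ group. The group $[G,G]$ is a closed subgroup of their product, and so it is the product of its Sylow subgroups. As it projects onto every factor, it is the whole product. Hence $G$ contains $[\Pi,\Pi]$.

The abelianization of $\Gamma_\ell$ is $A_\ell\times A/(\ell-1)A$, where $A_\ell$ is the Sylow $\ell$-subgroup of $A$. So $\Pi/G$ is the cokernel of the natural map
$$A\longrightarrow\prod_\ell A_\ell\times\prod_\ell A/(\ell-1)A.$$
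The first component of this map is an isomorphism, and therefore the cokernel is isomorphic to the second factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Metacyclic groups are supersolvable, so Theorem \ref{thm:mc} applies to $\alpha$ and gives $\sigma\colon K\to K'$. The group $\Gamma_\ell$ is the largest quotient of $G$ that has a normal pro-$\ell$ subgroup with abelian quotient of exponent dividing $\ell-1$. Hence $K^{[\ell]}$ corresponds to $K'^{[\ell]}$ under $\alpha$. Both fields are $\ell$-closed, and it remains to apply Theorem \ref{thm:closed}.

(b) Let all $\tau_\ell$ extend $\sigma\colon K\to K'$, and choose an extension $\tilde\sigma\colon K^\sus\to K'^\sus$ of $\sigma$. Then $\pi=(\tilde\sigma^{-1}\tau_\ell)_\ell$ is an element of $\Pi$. By Lemma \ref{lem:normal}, the formula $\alpha(g)=\tilde\sigma(\pi g\pi^{-1})\tilde\sigma^{-1}$ defines an isomorphism $G_K^\sus\to G_{K'}^\sus$. On $\Gamma_\ell$ it is induced by $\tau_\ell$. It is the only such isomorphism, because the fields $K'^{[\ell]}$ generate $K'^\sus$.
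\end{proof}

To deal with pointwise inner automorphisms we need elements with small centralizers.

\begin{lem}\label{lem:centr}
For every finite abelian extension $F/K$ inside $K^{[\ell]}$ there is $x\in[\Gamma_\ell,\Gamma_\ell]$ whose centralizer in $\Gamma_\ell$ acts trivially on $F$.
\end{lem}

\begin{proof}
After adjoining a cyclic extension of $K$ of degree $\ell^2$, we can assume that $Q=\Gal(F/K)$ contains an element $q$ with $q^2\ne1$. Take a prime $v$ of $K$ that splits completely in $F$. By Lemma \ref{GW}, there is $a\in X(F)$ that is non-zero at exactly one prime above $v$. The $Q$-conjugates of $a$ are linearly independent. So they cut out a Galois extension $M/K$ inside $K^{[\ell]}$ such that $\Gal(M/F)\cong\F_\ell[Q]$ as a $Q$-module.

The element $q-1$ of this module is a commutator in $\Gal(M/K)$. Its stabilizer in $Q$ preserves the set $\{1,q\}$, and is therefore trivial. Any lift of this element to $[\Gamma_\ell,\Gamma_\ell]$ has the required property.
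\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:out}]
Part (a) is immediate from Theorem \ref{main}.

(b) For $K'=K$, Theorem \ref{main} gives an exact sequence
$$1\longrightarrow\Pi\longrightarrow\Aut(G)\longrightarrow\Aut(K)\longrightarrow1,$$
in which $\Pi$ acts on $G$ by conjugation. The inner automorphisms form the subgroup $G\le\Pi$. The extensions of an automorphism of $K$ to $K^\sus$ form a single coset of $G$. Hence the classes of geometric automorphisms form a complement to $\Pi/G$ in $\Out(G)$. Together with Lemma \ref{lem:normal}, this gives the formula for $\Out(G)$.

Let us check that $\Pi$ is the group of normal automorphisms. By Lemma \ref{lem:ss}, every open normal subgroup of $G$ is an intersection of preimages of normal subgroups of the groups $\Gamma_\ell$. So $\Pi$ preserves all open, and hence all closed, normal subgroups of $G$. Conversely, a normal automorphism fixes every element of $H^1(K,\F_2)$. By Lemma \ref{lem:rank}, its image in $\Aut(K)$ is trivial.

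(c) A pointwise inner automorphism is normal, so it is the conjugation by some $\pi\in\Pi$. Choose finite abelian extensions $F_\ell\subseteq K^{[\ell]}$ of $K$, and put $H=\prod_\ell\Gal(K^{[\ell]}/F_\ell)$. Let $x_\ell$ be the element given by Lemma \ref{lem:centr} for $F_\ell$. By Lemma \ref{lem:normal}, $x=(x_\ell)_\ell$ belongs to $G$. Thus $\pi x\pi^{-1}=gxg^{-1}$ for some $g\in G$. Then $g^{-1}\pi$ centralizes $x$, and so $\pi\in GH$.

As the fields $F_\ell$ vary, the closed subgroups $H$ form a downward directed family with intersection $\prod_\ell[\Gamma_\ell,\Gamma_\ell]\le G$. By compactness, the intersection of the sets $GH$ is $G$. Therefore $\pi\in G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Angelakis, P. Stevenhagen, {\it Imaginary quadratic fields with isomorphic abelian Galois groups}, ANTS X, Open Book Ser. {\bf 1} (2013), 21--39.

\bibitem{BT} F. Bogomolov, Yu. Tschinkel, {\it Commuting elements in Galois groups of function fields}, Motives, polylogarithms and Hodge theory, Part I, International Press, 2002, 75--120.

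\bibitem{CdS} G. Cornelissen, B. de Smit, X. Li, M. Marcolli, H. Smit, {\it Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory {\bf 5} (2019), Art. 7.

\bibitem{DH} K. Doerk, T. Hawkes, {\it Finite soluble groups}, de Gruyter, Berlin, 1992.

\bibitem{KS} I. Karshon, M. Shusterman, {\it Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem}, arXiv:2601.01251.

\bibitem{KP} P. Koymans, C. Pagano, {\it Two-step nilpotent extensions are not anabelian}, arXiv:2301.10342.

\bibitem{Mao} Y. Mao, {\it Open homomorphisms between $m$-step solvable Galois groups of number fields}, arXiv:2611.24495.

\bibitem{Mono} {\it Mono-reconstruction of number fields via $L$-series}, preprint, arXiv:2612.20957.

\bibitem{Neu} J. Neukirch, {\it Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper}, Invent. Math. {\bf 6} (1969), 296--314.

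\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, {\it Cohomology of number fields}, 2nd ed., Springer, Berlin, 2008.

\bibitem{Ona} M. Onabe, {\it On the isomorphisms of the Galois groups of the maximal abelian extensions of imaginary quadratic fields}, Natur. Sci. Rep. Ochanomizu Univ. {\bf 27} (1976), 155--161.

\bibitem{ST} M. Sa\"{\i}di, A. Tamagawa, {\it The $m$-step solvable anabelian geometry of number fields}, J. Reine Angew. Math. {\bf 789} (2022), 153--186.

\bibitem{Smi} H. Smit, {\it $L$-series and isomorphisms of number fields}, preprint, 2019.

\bibitem{U1} K. Uchida, {\it Isomorphisms of Galois groups}, J. Math. Soc. Japan {\bf 28} (1976), 617--620.

\bibitem{U2} K. Uchida, {\it Isomorphisms of Galois groups of solvably closed Galois extensions}, T\^ohoku Math. J. {\bf 31} (1979), 359--362.

\end{thebibliography}

\end{document}
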